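\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
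\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}

\title{Smoothness and regularity of $\GL$-schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiu, Danelon, and Snowden proved that the classical tests for non-singularity agree on a $\GL$-variety in characteristic~0. We extend their theorem to $\GL$-schemes, not necessarily reduced, over any noetherian ring, and to all morphisms with reduced target. We also treat finitely presented morphisms, and prove a parallel theorem on regularity. The statement for completely arbitrary morphisms is shown to be false in positive characteristic, and to be equivalent to the noetherianity conjecture in characteristic~0. One ingredient is a Krull intersection theorem that holds at every point of a reduced $\GL$-scheme, in every characteristic.
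\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of $\GL$-varieties \cite{Dr,BDES1,BDS} treats a family of tensor varieties, indexed by the dimension of a vector space, as a single infinite dimensional object. Chiu, Danelon, and Draisma \cite{CDD} constructed the singular locus of such an object, and Chiu, Danelon, and Snowden \cite{CDS} showed that the usual local tests detect it. Both papers concern one reduced scheme over a field of characteristic~0. Here we remove these restrictions, and identify the obstruction to going further.

\subsection{$\GL$-schemes}

Fix a noetherian ring $k$. By a \emph{$\GL$-algebra} we mean a commutative algebra in polynomial representations of $\GL$ over $k$ that is \emph{finitely $\GL$-generated}. A \emph{$\GL$-scheme} is the spectrum of a $\GL$-algebra, and morphisms are equivariant. When $k$ is a field, the reduced $\GL$-schemes are the \emph{$\GL$-varieties}. See \S\ref{s:bg} for details.

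Evaluating a $\GL$-scheme $X=\Spec(B)$ on $k^n$ gives a finite type $k$-scheme $X_n=\Spec(B_n)$. There is a projection $X\to X_n$, written $x\mapsto x_n$. A morphism $f\colon X\to Y$ induces morphisms $f_n\colon X_n\to Y_n$. We always write $Y=\Spec(A)$.

\subsection{The singular locus}

A local ring $(R,\fm)$ is called \emph{regular} if the surjection $\Sym(\fm/\fm^2)\to\gr_\fm R$ is bijective. A scheme over a field has the \emph{jet lifting property} at $x$ if, for every extension field $F$ and every $j$, each $F[t]/(t^{j+1})$-point centered at $x$ lifts to an $F[t]/(t^{j+2})$-point.

Let $x$ be a point of a $\GL$-variety $X$ in characteristic~0. By the main theorem of \cite{CDS}, smoothness of $X_n$ at $x_n$ for $n\gg0$ is equivalent to regularity of $\cO_{X,x}$, to formal smoothness, to jet lifting, and to flatness of $\Omega_X$ at $x$. It is also equivalent to $\cO_{X,x}$ being a localized polynomial ring over a smooth algebra, and to the existence of a smooth \emph{elementary} neighborhood. Elementary means a product of a finite dimensional variety and a representation, equivariantly for the subgroup $G(n)\subset\GL$ acting on the coordinates beyond the $n$th.

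Three kinds of question lie outside this theorem. First, most tensor varieties are defined over $\mathbf{Z}$, and one wants to study them in positive and mixed characteristic. Second, fibers, jet schemes, and schemes given by explicit equations are often not reduced, or not known to be. Third, smoothness is really a property of morphisms. For instance, one can ask where the map $(g_i,h_i)\mapsto\sum g_ih_i$ on tuples of forms is smooth over its image closure, uniformly in the number of variables.

One of the conditions must be modified, since in characteristic $p$ a smooth point need not have an elementary neighborhood (Example~\ref{ex:twisted}). The right substitute keeps only the torus action. Call a function \emph{$n$-homogeneous} if it is a weight vector for the diagonal torus of $G(n)$.

\begin{definition}
Let $f\colon X\to Y$ be a morphism and let $h\in B_n$. The open set $X[1/h]$ is an \emph{$n$-cylinder} over $Y$ if $B[1/h]$ is a polynomial algebra over $A\otimes_{A_n}B_n[1/h]$ on a set of $n$-homogeneous elements. It is a \emph{smooth cylinder} if, in addition, $B_n[1/h]$ is smooth over $A_n$. When $Y$ is not mentioned, it is $\Spec(k)$.
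\end{definition}

In characteristic~0, cylinders are locally elementary (Proposition~\ref{prop:char0}).

\subsection{Main results}

For $x\in X$, let $\ol\kappa$ be an algebraic closure of $\kappa(x)$, and let $\ol\cO_x$ be the local ring of the geometric fiber $X\times_Y\Spec(\ol\kappa)$ at the rational point defined by $x$.

\begin{maintheorem}\label{thm:A}
Let $f\colon X\to Y$ be a morphism of $\GL$-schemes over a noetherian ring $k$. Assume that $Y$ is reduced or that $Y=\Spec(k)$. For $x\in X$ with image $y$, the following are equivalent:
\begin{enumerate}[(a)]
\item $f_n$ is smooth at $x_n$ for all $n\gg0$.
\item $f$ is flat at $x$ and $\ol\cO_x$ is regular.
\item $f$ is flat at $x$ and the $\kappa(y)$-scheme $f^{-1}(y)$ has the jet lifting property at $x$.
\item $\cO_{X,x}$ is formally smooth over $\cO_{Y,y}$ for the discrete topologies.
\item The $A$-algebra $\cO_{X,x}$ is a localization of a polynomial ring over a smooth $A$-algebra.
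\item $x$ lies in a smooth cylinder over $Y$.
\item $f$ and the $\cO_X$-module $\Omega_{X/Y}$ are flat at $x$, and either $\kappa(x)$ has characteristic~$0$ or $\ol\cO_x$ is reduced.
\item If $B=S/I$, with $S$ a polynomial algebra over $A$, then the Jacobian map $I\otimes_S\kappa(x)\to\Omega_{S/A}\otimes_S\kappa(x)$ is injective.
\item $\cO_{X,x}$ is formally smooth over $\cO_{Y,y}$ for the topologies defined by the maximal ideals.
\end{enumerate}
The points where these conditions fail form a closed $\GL$-stable subset $\Sing(f)$. The non-smooth locus of $f_n$ is contained in $\Sing(f)_n$ for all $n$, and equals it for $n\gg0$.

If $Y$ is arbitrary and $f$ is finitely $\GL$-presented, the same holds with {\rm(i)} omitted.
\end{maintheorem}

The main theorems of \cite{CDD} and \cite{CDS} are the case where $Y$ is the spectrum of a field of characteristic~0 and $X$ is reduced; conditions (a)--(g) are lettered as in \cite{CDS}. For a scheme given by equations over a field, we make ``$n\gg0$'' explicit (Theorem~\ref{thm:quant}). We also deduce that flat loci of modules are open (Corollary~\ref{cor:flat}).

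Over $\mathbf{Z}$ or an imperfect field, regularity differs from smoothness. It has its own version of the theorem, which includes an analog of the Auslander--Buchsbaum--Serre criterion.

\begin{maintheorem}\label{thm:B}
For a point $x$ of any $\GL$-scheme $X$ over $k$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X_n$ is regular at $x_n$ for all $n\gg0$.
\item $\cO_{X,x}$ is regular.
\item Every finitely generated ideal of $\cO_{X,x}$ has finite flat dimension.
\item For some $n$, the point $x$ lies in an $n$-cylinder and $X_n$ is regular at $x_n$.
\end{enumerate}
If $k$ is excellent, the points where these conditions fail form a closed $\GL$-stable subset $Z$, and the non-regular locus of $X_n$ is contained in $Z_n$ for all $n$, with equality for $n\gg0$.
\end{maintheorem}

The proof of Theorem~\ref{thm:A} for reduced $Y$ rests on the following result.

\begin{maintheorem}\label{thm:C}
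If $X$ is a reduced $\GL$-scheme over $k$, then $\bigcap_j\fm_x^j=0$ in $\cO_{X,x}$ for every $x\in X$.
\end{maintheorem}

One would like Theorem~\ref{thm:A} to hold with no hypothesis at all. Our last result says exactly what this would entail.

\begin{maintheorem}\label{thm:D}
For a field $k$, the following are equivalent:
\begin{enumerate}[(1)]
\item Every $\GL$-algebra over $k$ satisfies the ascending chain condition on $\GL$-ideals.
\item Theorem~\ref{thm:A}, including condition {\rm(i)}, holds for all morphisms.
\item For every morphism, the set of points satisfying Theorem~\ref{thm:A}{\rm(a)} is open.
\item For every finitely $\GL$-presented morphism, {\rm(i)} implies {\rm(a)} in Theorem~\ref{thm:A}.
\item Theorem~\ref{thm:C} holds without the assumption that $X$ is reduced.
\end{enumerate}
\end{maintheorem}

Ganapathy \cite{Ga} proved that (1) fails over every field of positive characteristic. Hence the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:C} cannot be dropped. In characteristic~0, statement (1) is the noetherianity conjecture, which we do not settle.

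\subsection{Related work}

The arguments of \cite{CDD,CDS} use semisimplicity and the embedding theorem of \cite{BDES1}. In characteristic $p$ the former fails, and the latter and its consequences are obtained in \cite{BDS} only up to Frobenius, which does not preserve smoothness. We argue differently. The projection $X\to X_m$ has a section, so $x_m$ is itself a point of $X$. It is fixed by a torus, which makes a graded Nakayama lemma available. Generic freeness on the orbit closure of $x$ carries information between $x$ and $x_m$. As a by-product, we get a shift theorem that involves no Frobenius (Theorem~\ref{thm:shift}).

Generic freeness in characteristic~0 is due to Snowden \cite{Sn}, and our proof follows the shifting induction of Draisma \cite{Dr}. The use of generic freeness, and of generic finite generation of prime ideals, to study singularities comes from \cite{CDS}. Theorem~\ref{thm:C} was known for $\GL$-stable primes in characteristic~0 \cite[Theorem~1.6]{BDES2}, where it is deduced from the main results of that paper; we use a Rees algebra instead. The one deep theorem on $\GL$-schemes that we need is topological noetherianity \cite{Dr,BDD}.

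We do not use the description in \cite{CDS} of elementary points as the points of finite embedding codimension. That description needs some irreducibility hypothesis. Indeed, the spectrum of $\Sym(\bV)[s]/(s\bV)$ is the union of a hyperplane and a line; its origin has embedding codimension~1 and no elementary neighborhood.

\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$k$] the noetherian base ring
\item[$\bV$] the standard representation, with basis $e_1,e_2,\ldots$
\item[$M_n$] the evaluation $M\{k^n\}$
\item[$\bA(P)$] the spectrum of $\Sym(P)$
\item[$\fp$, $D$] the ideal and coordinate ring of the orbit closure of $x$ (\S\ref{ss:orbit})
\item[$M_{(m)}$] the localization $M\otimes_{B_m}\cO_{X_m,x_m}$ of a $B$-module $M$
\item[$H_x(B/A)$] the kernel of the Jacobian map at $x$ (\S\ref{ss:jac})
\end{description}

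\section{Background on $\GL$-schemes}\label{s:bg}

This section fixes conventions and proves the form of generic freeness that we need.

\subsection{Polynomial representations}

We regard $\GL=\bigcup_n\GL_n$ as a union of group schemes over $k$, and stability under $\GL$ is meant in this sense. A \emph{polynomial representation} is the value on $\bV$ of a direct sum of homogeneous strict polynomial functors from free $k$-modules to $k$-modules. We refer to \cite{FS,BDD,BDS} for the standard facts below.

A polynomial representation $M$ is graded by weights $(\lambda_1,\lambda_2,\ldots)$, which are finitely supported sequences of non-negative integers. We call $(\lambda_i)_{i>n}$ the \emph{$n$-weight} and $\sum_{i>n}\lambda_i$ the \emph{$n$-degree}. These are the weight and degree for $G(n)\cong\GL$. The evaluation $M_n$ is the summand of $n$-weight zero, so $M\mapsto M_n$ is exact and respects tensor products. An $n$-homogeneous element of $n$-degree at most $d$ can be moved into $M_{n+d}$ by a permutation in $G(n)$.

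We call $M$ \emph{finite} if it has bounded degree and finitely generated weight spaces. Every polynomial representation is the union of its finite subrepresentations. A finite representation is a quotient of a finite sum of tensor products of divided powers of $\bV$; such a sum is $k$-free and defined over $\mathbf{Z}$. Restriction to $G(n)$ preserves finiteness, and does not change the top degree part. Over a field, finite means finite length, and a simple representation $L$ satisfies $\End(L)=k$ and $L\{V\}\cong L\{V^*\}^*$ \cite[II.2]{Ja}.

\subsection{$\GL$-algebras}

A $\GL$-algebra $B$ is generated by a finite subrepresentation. A $B$-module in polynomial representations is \emph{finitely $\GL$-generated} if a finite subrepresentation generates it. In this case each of its $n$-weight spaces is a finite module over the noetherian ring $B_n$. A morphism is \emph{finitely $\GL$-presented} if $B=(A\otimes\Sym P)/I$, where $P$ is finite and $k$-free and $I$ is finitely $\GL$-generated. If $P$ and the generators of $I$ have degree at most $e$, we say that it is \emph{presented in degrees $\le e$}.

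Killing the elements of positive $n$-degree gives a retraction $B\to B_n$. We use it to regard $X_n$ as a closed subscheme of $X$, and of $X_N$ for $N\ge n$. In particular, $x_n$ is a point of all these schemes. For fixed $x$, the modules $M_{(m)}$ are successive localizations of $M$, with colimit $M_x$.

We often use the \emph{graded Nakayama lemma}. Let $C$ be a ring graded by $m$-weights whose weight zero part is local, with residue field $\kappa$. Let $M$ be a $C$-module graded by $m$-weights, with weight spaces finite over that local ring. If $M\otimes_C\kappa=0$ then $M=0$. This follows by considering a non-zero weight space of least degree.

\begin{lemma}\label{lem:basis}
Let $M$ be a finitely $\GL$-generated $B$-module that is flat at $x_m$. Then any family of $m$-homogeneous elements of $M_{(m)}$ lifting a basis of $M\otimes_B\kappa(x_m)$ is a $B_{(m)}$-basis.
\end{lemma}

\begin{proof}
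The family is finite in each weight, and defines a map from a graded free module to $M_{(m)}$. This map is surjective by graded Nakayama. Its kernel $K$ satisfies $K\otimes\kappa(x_m)=\Tor_1^B(M,\kappa(x_m))=0$, so $K=0$ for the same reason.
\end{proof}

\subsection{Orbit closures}\label{ss:orbit}

Let $x\in X$ correspond to the prime $\fq$. Applying the generic $r\times r$ matrix $g=(g_{ij})$ and reducing modulo $\fq$ gives a homomorphism $B\to\kappa(x)[g_{ij}]$. The kernels form a decreasing sequence of primes. Their intersection $\fp$ is therefore prime, and it is the largest $\GL$-ideal contained in $\fq$. We put $D=B/\fp$ and call $\Spec(D)$ the \emph{orbit closure} of $x$.

It follows that the minimal primes over a $\GL$-ideal are $\GL$-ideals, and hence so is its radical. We use the following theorem of Draisma \cite{Dr} and Bik--Danelon--Draisma \cite[Theorem~2]{BDD}.

\begin{theorem}\label{thm:noeth}
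The radical $\GL$-ideals of a $\GL$-algebra satisfy the ascending chain condition. Consequently, each is the radical of a finitely $\GL$-generated ideal, and is a finite intersection of prime $\GL$-ideals.
\end{theorem}

Note that $\fp_0=\fq_0$. Thus inverting the non-zero elements of $D_0$ does not change any $D_{(m)}$. When studying these rings, we may therefore assume that $D$ is a $\GL$-algebra over the field $\kappa(x_0)$.

\begin{lemma}\label{lem:translate}
Let $h\in B\setminus\fp$. There is an $r$ such that $h\in B_r$ and the following hold for $N\ge m\ge r$.
\begin{enumerate}[(a)]
\item An equivariant $B$-module that is flat on $X[1/h]$ is flat at $x_m$.
\item If $X_N[1/h]$ is regular, then $X_N$ is regular at $x_m$.
\item If $f\colon X\to Y$ is a morphism and $f_N$ is smooth on $X_N[1/h]$, then $f_N$ is smooth at $x_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ so that $h\in B_r$ and $gh$ is non-zero in $\kappa(x)[g_{ij}]$. The coefficients of $gh$ lie in $B_r$, so it is also non-zero in $\kappa(x_m)[g_{ij}]$. Hence some point of $\GL_r\times X_m$ projects to $x_m$ and is sent into $X_m[1/h]$ by the action. The three properties ascend and descend along the projection from the product with $\GL_r$, and they are preserved by the automorphism $(g,z)\mapsto(g,gz)$ of this product.
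\end{proof}

\subsection{Generic freeness}

For a finite representation $P$ of degree $d$ over a field, and $e\ge0$, put $\nu(P,e)=\nu_0$, where
\[
\nu_{d+1}=0,\qquad \nu_i=\nu_{i+1}+e\cdot\dim P\{k^{\nu_{i+1}+i}\}\quad(0\le i\le d).
\]
For fixed $P$, this is a polynomial in $e$.

\begin{theorem}\label{thm:genfree}
Let $k$ be a field, $D$ an integral $\GL$-algebra, $P$ a finite representation, and $M=(D\otimes P)/K$ an equivariant quotient. Then $M[1/h]$ is free over $D[1/h]$ for some $n$ and some non-zero $h\in D_n$. If $K$ is generated in degrees $\le e$, one can take $n=\nu(P,e)$.
\end{theorem}

\begin{proof}
We simplify the triple $(D,P,K)$ in steps until $P=0$. Let $i$ be the top degree of $P$, and choose a simple quotient $P\to L$ of degree $i$. Let $\ol K$ be the image of $K$ in $D\otimes L$.

If $\ol K=0$, let $P'=\ker(P\to L)$. Then $M$ is an extension of the free module $D\otimes L$ by $(D\otimes P')/K$, and we pass to $(D,P',K)$.

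Otherwise, choose $n$ and a non-zero element $w=\sum a_j\otimes v_j$ of $\ol K_n\subset D_n\otimes L_n$. If $K$ is generated in degrees $\le e$, we take $n=e$. Let $L'$ be the part of $L$ of $n$-degree $i$. It is a simple $G(n)$-representation, and a direct summand of $L$. Let $g\in\GL_{2n}(k)$ send $e_l$ to $e_l+e_{n+l}$ for $l\le n$ and fix the other basis vectors. Let $\phi\colon L_n\to L'$ be the injection induced by $e_l\mapsto e_{n+l}$. The image of $gw$ in $D\otimes L'$ has component $\sum a_j\otimes\phi(v_j)\ne0$ in $n$-degree $i$. So the image of $K$ in $D\otimes L'$ contains a non-zero $G(n)$-subrepresentation of $D_n\otimes L'$. Since $\End(L')=k$, it contains $h\otimes L'$ for some non-zero $h\in D_n$.

Thus $K[1/h]\to D[1/h]\otimes L'$ is surjective. Let $K'$ be its kernel and let $P'=\ker(P\to L')$. Then $M[1/h]=(D[1/h]\otimes P')/K'$. The surjection splits as a map of graded modules, so $K'$ is generated in $n$-degrees $\le e$ if $K$ is generated in degrees $\le e$. We identify $G(n)$ with $\GL$ and pass to $(D[1/h],P',K')$.

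Each step lowers the length of the degree $i$ part by one and creates nothing of higher degree. The process therefore ends. If the degrees above $i$ have been cleared after a total shift of $s$, the current representation is a $G(s)$-subrepresentation of the original $P$. Its degree $i$ part has length at most $\dim P\{k^{s+i}\}$. Each step shifts by at most $e$, which gives the bound.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\Spec(D)$ be the orbit closure of a point $x$ of a $\GL$-scheme over $k$, and let $M$ be a finitely $\GL$-generated $D$-module. For $m\gg0$, the $D$-module $M$ is flat at $x_m$, and $M_{(m)}$ has an $m$-homogeneous basis over $D_{(m)}$. In particular, $M_x$ is free over $D_x$.
\end{corollary}

\begin{proof}
Reduce to the case of a field as in \S\ref{ss:orbit}. Then apply Theorem~\ref{thm:genfree} and Lemmas~\ref{lem:translate} and~\ref{lem:basis} to $D$.
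\end{proof}

\section{Some commutative algebra}

No group acts in this section. We adapt classical arguments to rings that need not be noetherian. A local ring $(R,\fm)$ is \emph{separated} if $\bigcap_j\fm^j=0$.

\subsection{The Jacobian criterion}\label{ss:jac}

Let $B$ be an $A$-algebra and $x\in\Spec(B)$. Write $B=S/I$ with $S$ formally smooth over $A$, and put
\[
H_x(B/A)=\ker\big(I\otimes_S\kappa(x)\to\Omega_{S/A}\otimes_S\kappa(x)\big).
\]
This is the first homology of the naive cotangent complex with coefficients in $\kappa(x)$. It is independent of $S$, depends only on $B_x$, is functorial, and commutes with filtered colimits. It vanishes if $B_x$ is formally smooth over $A$. If $A$ is noetherian and $B$ is of finite type, it vanishes exactly when $B$ is smooth at $x$. See \cite[Tags 00S0, 00T1, 00TH]{Stacks}. Condition (h) of Theorem~\ref{thm:A} says that $H_x(B/A)=0$.

By functoriality, the vanishing of $H$ passes to retracts, and so does regularity of local rings. Regularity also passes to filtered colimits along local maps, as observed in \cite[\S3.3]{CDS}, because $\Sym$ and $\gr$ commute with them.

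\subsection{Polynomial rings}

\begin{lemma}\label{lem:poly}
Let $S=E[T_1,T_2,\ldots]$ be a polynomial ring in at most countably many variables over a noetherian ring, and let $(R,\fm)$ be its localization at a prime $\fq$.
\begin{enumerate}[(a)]
\item $R$ is separated.
\item $S[1/s]\to R$ is injective for some $s\notin\fq$.
\item If $E$ is regular, $\fm$ is generated by a finite or infinite regular sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(R_N,\fm_N)$ be the corresponding localization of $E[T_1,\ldots,T_N]$. Then $\fm_{N+1}=(\fm_N,g)$, where $g\in R_N[T_{N+1}]$ is zero or monic. The ring $R_{N+1}/(g)$ is faithfully flat over $R_N$, with maximal ideal generated by $\fm_N$. Hence $\fm_{N+1}^j\cap R_N=\fm_N^j$. It follows that $\fm^j\cap R_N=\fm_N^j$, which gives (a).

If $R_N$ is regular, a regular system of parameters, followed by $g$ when $g\ne0$, is one for $R_{N+1}$. Since $R_N\to R$ is flat, this gives (c).

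For (b), let $s\in E\setminus\fq$ annihilate the kernel of $E\to R_0$. The ring $R$ is obtained from $R_0[T_1,T_2,\ldots]$ by inverting polynomials with a unit coefficient, and these are non-zerodivisors.
\end{proof}

\subsection{Normal flatness}

The next lemma is a form of Hironaka's description of the tangent cone along a normally flat regular center \cite[Chapter~II]{Hi}.

\begin{lemma}\label{lem:hironaka}
Let $(R,\fm)$ be a local ring and $\fp\subset\fm$ an ideal. Suppose that each $\fp^j/\fp^{j+1}$ is free over $R/\fp$, and that $\fm/\fp$ is generated by a finite or infinite regular sequence of $R/\fp$. Then
\[
\fm^i\fp^j\cap\fm^{i+j+1}=\fm^{i+1}\fp^j\qquad(i,j\ge0).
\]
If $R/\fp$ is also separated, then $\bigcap_j\fm^j=\bigcap_j\fp^j$.
\end{lemma}

\begin{proof}
Lift the sequence to $t_1,t_2,\ldots\in\fm$, and put $d=i+j$. Substituting $T=t$ gives a surjection
\[
\cF=\bigoplus_{|\alpha|\le d}\fp^{d-|\alpha|}T^\alpha\longrightarrow\fm^d .
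\]
We claim that any $\Phi=\sum a_\alpha T^\alpha$ in the kernel lies in $\fm\cF$. We use induction on the degree $l$ of $\Phi$, the case $l=0$ being trivial.

We have $\sum_{|\alpha|=l}a_\alpha t^\alpha=0$ in the free module $\fp^{d-l}/\fp^{d-l+1}$. The symmetric and Rees algebras of an ideal generated by a regular sequence agree. So, after subtracting elements $cT^\beta(t_aT_b-t_bT_a)$ with $c\in\fp^{d-l}$ and $|\beta|=l-1$, we may assume that $a_\alpha\in\fp^{d-l+1}$ whenever $|\alpha|=l$. For each such $\alpha$, write $T^\alpha=T^\beta T_b$ and subtract $a_\alpha T^\beta(T_b-t_b)$. This lowers the degree. All the subtracted elements lie in both $\fm\cF$ and the kernel, so the claim follows.

An element $a\in\fm^i\fp^j$ is the image of some $\Phi\in\cF$ of degree $\le i$. If $a\in\fm^{d+1}$, the claim gives $\Phi\in\fm\cF$, and hence $a\in\fm^{i+1}\fp^j$. This proves the formula.

Finally, suppose $a\in\bigcap_i\fm^i$ lies in $\fp^j$. The formula shows inductively that $a\in\fm^i\fp^j$ for all $i$. If $R/\fp$ is separated, the class of $a$ in the free module $\fp^j/\fp^{j+1}$ therefore vanishes. Thus $a\in\fp^{j+1}$.
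\end{proof}

\subsection{Finite flat dimension}

We use Tate's construction \cite{Ta}. See \cite{ABM} for related results on non-noetherian regularity.

\begin{lemma}\label{lem:tate}
If every finitely generated ideal of a local ring $(R,\fm,\kappa)$ has finite flat dimension, then $R$ is regular.
\end{lemma}

\begin{proof}
Suppose not, and let $\Phi\ne0$ be a form of least degree $d\ge2$ in the kernel of $\Sym(\fm/\fm^2)\to\gr R$. There are $z_1,\ldots,z_r\in\fm$ and $a_1,\ldots,a_r\in\fm^{d-1}$ with $\sum a_iz_i=0$ and $\sum\ol a_i\ol z_i=\Phi$. Here $\ol a_i$ is taken in $\gr^{d-1}R=\Sym^{d-1}(\fm/\fm^2)$. Put $\fa=(z_1,\ldots,z_r)$. We show that $\Tor_{2j}^R(R/\fa,\kappa)\ne0$ for all $j$. For this we may replace $R$ by $R[v]_{\fm R[v]}$, and so assume that $\kappa$ is infinite.

Choose a functional $\ell$ on $\fm/\fm^2$ with $\Phi(\ell)\ne0$, an element $t\in\fm$ with $\ell(t)=1$, and lifts $u_\mu$ of a basis of $\ker\ell$. The ring $S=R/(\fm^d+(u_\mu)_\mu)$ has maximal ideal $(t)$, and $t^d=0$ in $S$. We claim that $t^{d-1}\ne0$ in $S$. Otherwise $t^{d-1}\equiv\sum c_\mu u_\mu$ modulo $\fm^d$. If all $c_\mu$ lie in $\fm^i$ with $i<d-2$, then $\sum\ol c_\mu\ol u_\mu=0$ in $\Sym^{i+1}$, and subtracting Koszul relations moves the $c_\mu$ into $\fm^{i+1}$. So we may take $c_\mu\in\fm^{d-2}$. Then $\ol t^{\,d-1}$ lies in the ideal $(\ol u_\mu)_\mu$ of the symmetric algebra, which is absurd.

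Consider the differential graded algebras
\begin{align*}
C&=R\langle\xi_1,\ldots,\xi_r,\tau\rangle,&\partial\xi_i&=z_i,&\partial\tau&=\textstyle\sum a_i\xi_i,\\
C'&=S\langle\xi,\sigma\rangle,&\partial\xi&=t,&\partial\sigma&=t^{d-1}\xi,
\end{align*}
with exterior variables in degree~1 and divided power variables in degree~2. By the claim, $C'$ is a resolution of $\kappa$. In $S$, write $z_i=\gamma_it$ and $a_i=\beta_it^{d-1}$. Then $c=\sum\beta_i\gamma_i$ reduces to $\Phi(\ell)$, so it is a unit. The assignments $\xi_i\mapsto\gamma_i\xi$ and $\tau^{(j)}\mapsto c^j\sigma^{(j)}$ define a chain map $C\to C'$. Modulo $\fm$ both differentials vanish, and this map is non-zero in each even degree.

Since $C$ is a complex of free modules with $H_0(C)=R/\fa$, and $C'$ is a resolution, the map factors up to homotopy through an $R$-free resolution of $R/\fa$. So the even Tor groups are non-zero.
\end{proof}

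\subsection{Comparison}

The conditions of Theorem~\ref{thm:A} other than (a) and (f) make sense for any ring map. We compare them in the presence of a minimal smooth embedding.

\begin{proposition}\label{prop:compare}
Let $B'$ be a polynomial ring in at most countably many variables over a smooth $A$-algebra, let $B=B'/K$, and let $x\in\Spec(B)$. Suppose that $\Omega_{B'/A}\otimes\kappa(x)\to\Omega_{B/A}\otimes\kappa(x)$ is bijective. Let $(R',\fn)$ be the local ring of $B'$ at $x$. Then each of {\rm(b), (c), (d), (g)} implies {\rm(h)}, and each of {\rm(h), (i)} implies $K_x\subset\bigcap_j\fn^j$.
\end{proposition}

\begin{proof}
Put $R=R'/K_x$. The hypothesis gives $H_x(B/A)=K_x/\fn K_x$. So (h) implies $K_x=\fn^jK_x\subset\fn^j$ for all $j$.

Assume (i), and suppose $K_x\subset\fn^j$ with $j\ge1$. The map $R\to R'/\fn^j$ lifts to $R'/\fn^{j+1}$. The composite $R'\to R\to R'/\fn^{j+1}$ differs from the quotient map by an $A$-derivation into the $\kappa(x)$-vector space $\fn^j/\fn^{j+1}$. By hypothesis, such a derivation kills $K_x$. Thus $K_x\subset\fn^{j+1}$.

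We know that (d) implies (h). For the remaining conditions, let $\ol R'\to\ol R=\ol\cO_x$ be the map of local rings of geometric fibers, with kernel $\ol K$. It is bijective on cotangent spaces. It suffices to show that $\ol K=0$. Indeed, $R'/\fm_yR'\to\ol R'$ is faithfully flat, so this gives $K_x\subset\fm_yR'$. Flatness of $R$ over $A$ then gives $K_x=\fm_yK_x$, which implies (h).

Assume (b). Then $\gr\ol R'\to\gr\ol R$ is bijective. As $\ol R'$ is separated by Lemma~\ref{lem:poly}, we get $\ol K=0$.

Condition (c) implies (b), by the argument of \cite[\S3.4]{CDS}. Namely, if a non-zero form $\Phi$ of degree $d$ on the tangent space vanishes in $\gr\ol R$, then a tangent vector $v$ with $\Phi(v)\ne0$ does not lift to a $\ol\kappa[t]/(t^{d+1})$-point.

Assume (g). Let $J$ be the kernel of the surjection from the free module $G=\Omega_{\ol R'/\ol\kappa}\otimes\ol R$ to the flat module $\Omega_{\ol R/\ol\kappa}$. Then $J\subset\ol\fm G$, where $\ol\fm$ is the maximal ideal of $\ol R$. If $\fc$ is the ideal generated by the coordinates of $w\in J$, then $w\in J\cap\fc G=\fc J\subset\fc\ol\fm G$. Nakayama's lemma gives $\fc=0$. So $J=0$, and every $\ol\kappa$-derivation of $\ol R'$ preserves $\ol K$.

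Keeping finitely many variables at a time writes $\ol R'$ as a union of local rings $S$ of smooth varieties at rational points. Derivations of $S$ extend to $\ol R'$, so they preserve the proper ideal $\fb=\ol K\cap S$. In characteristic~0 this forces $\fb=0$, since a suitable derivation lowers the order of a non-zero element of $\fb$. If instead $\ol R$ is reduced, then $S/\fb$ is reduced and its module of differentials is free of rank $\dim S$. Generic smoothness gives $\dim S/\fb=\dim S$, so again $\fb=0$. Hence $\ol K=0$.
\end{proof}

\section{Cylinders}

We now construct cylinders, first at points of $X_m$ and then at arbitrary points. We apply this to describe a $\GL$-scheme along an orbit closure.

\subsection{Generalities}\label{ss:cyl}

Fix $f\colon X\to Y$ and $m\ge0$. Let $A_+$ and $B_+$ be the ideals of elements of positive $m$-degree, and put
\[
Q=B_+/(B_+^2+A_+B).
\]
This is a finite $G(m)$-representation over $B_m$. Up to permutation it has only finitely many non-zero weight spaces. Moreover,
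\begin{equation}\label{eq:omega}
\Omega_{B/A}\otimes_BB_m=\Omega_{B_m/A_m}\oplus Q .
\end{equation}
Let $h\in B_m$. If $m$-homogeneous elements $t_i\in B_+[1/h]$ generate $Q[1/h]$, then induction on degree shows that
\begin{equation}\label{eq:theta}
\theta\colon(A\otimes_{A_m}B_m[1/h])[T_i]\to B[1/h],\qquad T_i\mapsto t_i,
\end{equation}
is surjective. Conversely, the variables of an $m$-cylinder give a basis of $Q[1/h]$. So they have bounded degree and are finite in number in each weight. For $N\ge m$, the ring $B_N[1/h]$ is then a polynomial algebra over $A_N\otimes_{A_m}B_m[1/h]$ on finitely many of them.

\begin{proposition}\label{prop:char0}
Suppose $k\supset\mathbf{Q}$ and $x$ lies in an $m$-cylinder $X[1/h]$. After replacing $h$ by a multiple in $B_m$ not vanishing at $x$, there is a $G(m)$-equivariant isomorphism $X[1/h]\cong(Y\times_{Y_m}X_m[1/h])\times\bA(W)$ over $Y$, with $W$ a finite representation.
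\end{proposition}

\begin{proof}
The multiplicity spaces of the Schur functors in $Q[1/h]$ are finite projective $B_m[1/h]$-modules. After shrinking they are free, so $Q[1/h]=B_m[1/h]\otimes_{\mathbf{Q}}W$. Lift $W$ equivariantly to $B_+[1/h]$, and use it to define $\theta$. In each weight, $\theta$ is a surjection between isomorphic finite modules, so it is bijective.
\end{proof}

\subsection{Points of $X_m$}

For $m\le n\le N$, the morphism $f_n$ is a retract of $f_N$. So smoothness or regularity at a point of $X_m$ passes from level $N$ to level $n$.

\begin{lemma}\label{lem:finite}
Let $z\in X_m$.
\begin{enumerate}[(a)]
\item If $X_N$ is regular at $z$ for all $N\ge m$, then $z$ lies in an $m$-cylinder over $\Spec(k)$.
\item If $f$ is presented in degrees $\le e$ and $f_{m+e}$ is smooth at $z$, then $z$ lies in a smooth $m$-cylinder over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
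(a) Take $A=k$. Then $Q_N$ is the conormal module of $X_m\subset X_N$. It is free at $z$, of rank equal to the codimension. Choose $h\in B_m$ with $h(z)\ne0$ such that every weight space of $Q[1/h]$ is free and $B_m[1/h]\to\cO_{X_m,z}$ is injective. Define $\theta$ as in \eqref{eq:theta} using a basis, and let $K$ be its kernel.

At level $N$ and at the point $z$, the map $\theta$ is a surjection of regular local rings of equal dimension. It is therefore bijective there. Graded Nakayama gives $K\otimes_{B_m}\cO_{X_m,z}=0$. Since $K$ is contained in a free $B_m[1/h]$-module, $K=0$.

(b) Here $Q$ has degree at most $e$, so each of its weight spaces is free at $z$ by \eqref{eq:omega}. Choose $h\in B_m$ with $h(z)\ne0$ such that every weight space of $Q[1/h]$ is free and $f_{m+e}$ is smooth at every point of $X_m[1/h]$. Then $B_m[1/h]$ is smooth over $A_m$. Define $\theta$ and $K$ as before.

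Let $\Sigma\subset\{m+1,m+2,\ldots\}$ have $e$ elements. We use the subscript $\Sigma$ for the sum of the $m$-weight spaces supported in $\Sigma$. The map $A_\Sigma\to B_\Sigma$ is a permuted copy of $A_{m+e}\to B_{m+e}$. So the source of $\theta_\Sigma$ is smooth over $A_\Sigma$, and the target is smooth at every $z'\in X_m[1/h]$. By \eqref{eq:omega}, their differentials have the same fiber at $z'$. Hence
\[
K_\Sigma\otimes\kappa(z')=H_{z'}(B_\Sigma/A_\Sigma)=0 .
\]
Graded Nakayama at every $z'$ gives $K_\Sigma=0$. Thus $\theta$ is bijective in $m$-degrees $\le e$.

The ring $B[1/h]$ is the quotient of $B\otimes_{A_m}B_m[1/h]$ by the elements $b\otimes1-1\otimes b$ with $b\in B_m$. It therefore has a presentation over $A\otimes_{A_m}B_m[1/h]$ with generators and relations of $m$-degree $\le e$. Sending each generator to its unique homogeneous preimage defines a homomorphism $\sigma$, and $\sigma\theta(T_i)=T_i$ for all $i$. So $\theta$ is injective.
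\end{proof}

\subsection{Arbitrary points}

\begin{lemma}\label{lem:envelope}
Let $f$ be any morphism and $x\in X$. There are an integer $m$, an element $h\in B_m$ with $h(x)\ne0$, a smooth $A_m$-algebra $E$, and a surjection of $A$-algebras
\[
B'=(A\otimes_{A_m}E)[T_i]\longrightarrow B[1/h]
\]
that preserves $m$-weights and is bijective on $\Omega_{-/A}\otimes\kappa(x)$. The variables $T_i$ have positive bounded degree, and there are finitely many of each weight.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:transfer}, we can choose $m$ so that the $D$-module $M=\Omega_{B/A}\otimes_BD$ is flat at $x_m$. Present $B_m$ as a quotient of a finitely generated polynomial algebra over $A_m$. Keep only a maximal set of equations whose differentials are independent at $x_m$, and localize. This gives a surjection $E\to B_m[1/h]$, with $E$ smooth over $A_m$, that is bijective on $\Omega_{-/A_m}\otimes\kappa(x_m)$.

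Choose $m$-homogeneous $t_i\in B_+$ lifting a basis of $Q\otimes\kappa(x_m)$. We do this for one weight in each permutation orbit, and transport the choice to the other weights. After one further localization, the $t_i$ then generate $Q[1/h]$, and we obtain the surjection $B'\to B[1/h]$.

The module $\Omega_{B'/A}\otimes D_{(m)}$ has an $m$-homogeneous basis, which maps to a basis of $M\otimes\kappa(x_m)$ by \eqref{eq:omega}. By Lemma~\ref{lem:basis}, it maps isomorphically to $M_{(m)}$. Now take fibers at $x$.
\end{proof}

We call $B'$ an \emph{envelope} of $f$ at $x$. Its existence shows that Proposition~\ref{prop:compare} applies at every point of every morphism of $\GL$-schemes.

\begin{proposition}\label{prop:cyl}
Suppose that $B'_x$ is separated, and that $B'[1/s]\to B'_x$ is injective for some $s\in B'$ with $s(x)\ne0$. Then each of {\rm(h)} and {\rm(i)} implies {\rm(f)}. These assumptions hold if $Y=\Spec(k)$.
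\end{proposition}

\begin{proof}
By Proposition~\ref{prop:compare}, the kernel of $B'\to B[1/h]$ vanishes at $x$, and hence after inverting $s$. Choose $n\ge m$ so that $s$ lies in the part $B'_n$ of $n$-weight zero. Then $B'[1/s]\cong B[1/h']$ for some $h'\in B_n$. The ring $B'_n$ is a finitely generated polynomial algebra over $A_n\otimes_{A_m}E$, so it is smooth over $A_n$. The ring $B'$ is a polynomial algebra over $A\otimes_{A_n}B'_n$ on the remaining variables. Thus $X[1/h']$ is a smooth $n$-cylinder. The last statement is Lemma~\ref{lem:poly}.
\end{proof}

\subsection{The shift theorem}

The next theorem holds over imperfect fields as well.

\begin{theorem}\label{thm:shift}
Let $D$ be an integral $\GL$-algebra over any field $F$. Then $\Spec(D)$ contains a non-empty cylinder.
\end{theorem}

\begin{proof}
If $F$ is perfect, each $D_n$ is smooth over $F$ at its generic point. Passing to the colimit, (h) holds at the generic point of $\Spec(D)$, and Proposition~\ref{prop:cyl} applies.

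In general, write $D=(F\otimes\Sym P)/I$ with $P$ a finite free representation over $\mathbf{Z}$. By Theorem~\ref{thm:noeth}, $I$ is the radical of the $\GL$-ideal generated by finitely many elements. Let $F^\circ\subset F$ be the algebra generated by their coefficients over the prime field, and let $D^\circ$ be the image of $F^\circ\otimes\Sym P$ in $D$. Then $D=(F\otimes_{F^\circ}D^\circ)_{\rm red}$.

The ring $D^\circ$ is an integral $\GL$-algebra over the prime field, which is perfect. So $D^\circ[1/h]=D^\circ_n[1/h][T_i]$ for some $n$ and some non-zero $h\in D_n^\circ$. Extending scalars to $F$ and killing nilpotents gives $D[1/h]=D_n[1/h][T_i]$.
\end{proof}

\begin{proposition}\label{prop:orbit}
Let $x$ be a point of a $\GL$-scheme $\Spec(B)$ over $k$, with orbit closure $\Spec(D)$, where $D=B/\fp$.
\begin{enumerate}[(a)]
\item For $m\gg0$, the ring $D_{(m)}$ is a polynomial algebra on $m$-homogeneous variables over its weight zero part, and the latter is a regular local ring.
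\item There is a finitely $\GL$-generated ideal $\fa\subset\fp$ with $\fa_{(m)}=\fp_{(m)}$ for $m\gg0$.
\item For each $j$, the $D_{(m)}$-module $(\fp^j/\fp^{j+1})_{(m)}$ has an $m$-homogeneous basis once $m$ is large in terms of $j$.
\item In $(R,\fm)=\cO_{X,x}$ we have $\fp R\cap\fm^2=\fp\fm$ and $\bigcap_j\fm^j=\bigcap_j\fp^jR$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $D$ is defined over a field. Take a cylinder $\Spec(D[1/h])$ from Theorem~\ref{thm:shift}, and shrink it so that $D_n[1/h]$ is regular. Then $D_N[1/h]$ is regular for all $N\ge n$. By Lemma~\ref{lem:translate}, $D_N$ is regular at $x_m$ for all $N\ge m\gg0$. Now apply Lemma~\ref{lem:finite}(a).

(b) Let $B$ be generated in degrees $\le d$, and fix $m$ as in (a). Let $\fb$ be the ideal generated by the elements of $\fp_{(m)}$ of $m$-degree $\le d$. Lift the variables of $D_{(m)}$ to $m$-homogeneous elements of $B_{(m)}$. Modulo $\fb$, each homogeneous generator of $B$ is a polynomial in these lifts. So the lifts generate $B_{(m)}/\fb$ over its weight zero part, which is that of $D_{(m)}$. As $D_{(m)}$ is a polynomial algebra, this forces $\fb=\fp_{(m)}$.

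Let $\fa$ be the $\GL$-ideal generated by the finitely generated ideal $\fp_{m+d}$ of $B_{m+d}$. It contains all elements of $\fp$ of $m$-degree $\le d$. Hence $\fa_{(m)}=\fp_{(m)}$, and the equality persists for larger $m$.

(c) Apply Corollary~\ref{cor:transfer} to the finitely $\GL$-generated $D$-module $\fa^j/\fp\fa^j$.

(d) By (a), (c), and Lemma~\ref{lem:poly}, the ideal $\fp R$ satisfies all the hypotheses of Lemma~\ref{lem:hironaka}.
\end{proof}

\section{The main theorems}

We prove Theorems~\ref{thm:C}, \ref{thm:A}, and~\ref{thm:B}, in this order, and then give two applications.

\subsection{The Krull intersection theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The minimal primes of $B$ are $\GL$-ideals with zero intersection, so we may assume that $B$ is a domain. Let $\fa\subset\fp$ be as in Proposition~\ref{prop:orbit}. By that proposition, it suffices to show that a non-zero $b\in B$ does not lie in $\fa^jB_x$ for all $j$.

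Let $u$ be an invariant variable. The extended Rees algebra
\[
\cR=B[u,u^{-1}\fa]\subset B[u,u^{-1}]
\]
is an integral $\GL$-algebra, because $\fa$ is finitely $\GL$-generated. The kernel of $\cR\to\cR/u\cR=\gr_\fa B\to D$ is prime. Let $\fQ$ be a minimal prime over $u\cR$ contained in it. Then $\fQ\cap B\subset\fp$, so $B_x\subset\cR_\fQ$.

By Theorem~\ref{thm:noeth}, $u\cR$ has finitely many minimal primes. Hence $s\fQ\subset\sqrt{u\cR}$ for some $s\notin\fQ$. Choose $n$ with $s,b\in\cR_n$. Then $s\fQ_n\subset\sqrt{u\cR_n}$, so $\fQ_n$ is minimal over $u\cR_n$. By the principal ideal theorem, $(\cR_n)_{\fQ_n}$ is a one-dimensional noetherian local domain. Thus $u^j\in b\cR_\fQ$ for some $j$.

If $b$ were in $\fa^{j+1}B_x\subset u^{j+1}\cR_\fQ$, then $u$ would be a unit of $\cR_\fQ$. This is impossible, since $u\in\fQ$.
\end{proof}

\subsection{Smoothness}

We prove the equivalences in Theorem~\ref{thm:A}. It is useful to add one more condition:
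\begin{itemize}
\item[(a$'$)] $f_n$ is smooth at $x_n$ for infinitely many $n$.
\end{itemize}

For any morphism, (f) implies all the other conditions. It implies (a) by \S\ref{ss:cyl}. For the rest, a polynomial ring over a smooth $A$-algebra is flat and formally smooth, and has a projective module of differentials. The local rings of its geometric fibers are filtered colimits of noetherian regular local rings, so they are regular and reduced.

For any morphism, each condition other than (i) implies (h). Indeed, (a) implies (a$'$), which implies (h) because $H$ commutes with filtered colimits. Also, (e) implies (d). Each of (b), (c), (d), (g) implies (h) by Lemma~\ref{lem:envelope} and Proposition~\ref{prop:compare}.

It remains to deduce (f). If $Y=\Spec(k)$, it follows from either (h) or (i) by Proposition~\ref{prop:cyl}.

Suppose that $Y$ is reduced, and let $B'$ be an envelope. The ring $A\otimes_{A_m}E$ is a finitely generated $G(m)$-algebra. It is reduced, since it is smooth over $A$. As an abstract ring, $B'$ is its tensor product with the symmetric algebra on either a trivial representation of finite rank or the standard representation. So $B'$ is isomorphic to a reduced $\GL$-algebra. By Theorem~\ref{thm:C}, $B'_x$ is separated. By Theorem~\ref{thm:noeth}, $B'$ has finitely many minimal primes. Choose $s$ with $s(x)\ne0$ that vanishes on the components not containing $x$. Then $B'[1/s]\to B'_x$ is injective. Proposition~\ref{prop:cyl} shows that (h) and (i) each imply (f).

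Finally, suppose that $B=S/I$ with $S=A\otimes\Sym P$ is a presentation in degrees $\le e$, and that (h) holds. Consider the Jacobian map
\[
\delta\colon I\otimes_SD\to P\otimes_kD
\]
of finitely $\GL$-generated $D$-modules. By Corollary~\ref{cor:transfer}, its source, target, and cokernel become free over $D_{(m)}$ for some $m$. So the kernel $J$ of $\delta_{(m)}$ is projective, and its formation commutes with base change. Condition (h) gives $J\otimes\kappa(x)=0$. Projective modules over local rings are free, so $J_x=0$. Since $J$ is torsion-free over the domain $D_{(m)}$, we get $J=0$.

Hence $\delta\otimes\kappa(x_m)$ is injective. Its part of $(m+e)$-weight zero is the Jacobian map of $f_{m+e}$ at $x_m$, so $f_{m+e}$ is smooth there. Lemma~\ref{lem:finite}(b) gives a smooth $m$-cylinder containing $x_m$, and therefore containing $x$. \qed

\subsection{Regularity}

We prove the equivalences in Theorem~\ref{thm:B}. Again let (a$'$) be condition (a) for infinitely many $n$.

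Assume (d). Then $\cO_{X_N,x_N}$ is regular for $N\ge n$, and $R=\cO_{X,x}$ is flat over it. Every finitely generated ideal of $R$ is extended from one of these rings. So (a) and (c) hold. Condition (a$'$) implies (b) by passage to the colimit, and (c) implies (b) by Lemma~\ref{lem:tate}.

Assume (b). Choose $m$ so that Proposition~\ref{prop:orbit}(a) holds and $(\fp/\fp^2)_{(m)}$ has an $m$-homogeneous basis. Consider the surjections
\[
\gamma_j\colon\Sym^j_D(\fp/\fp^2)_{(m)}\to(\fp^j/\fp^{j+1})_{(m)} .
\]
By Proposition~\ref{prop:orbit}(d), the space $\fp R/\fp\fm$ injects into $\fm/\fm^2$. Since $R$ is regular, the composite
\[
\Sym^j(\fp R/\fp\fm)\to\fp^jR/\fp^j\fm\to\fm^j/\fm^{j+1}
\]
is injective. Thus $\gamma_j\otimes\kappa(x)$ is bijective. The source and target of $\gamma_j$ are free at $x$, by Proposition~\ref{prop:orbit}(c). So $(\ker\gamma_j)_x$ is projective with zero fiber, and hence vanishes. As $\ker\gamma_j$ is torsion-free, it is zero. Note that this holds for all $j$ with the same $m$.

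Let $N\ge m$. Take parts of $N$-weight zero and localize at $x_m$. We find that the noetherian local ring $\cO_{X_N,x_m}$ has a regular quotient by $\fp_N$, and that the associated graded ring of $\fp_N$ is a polynomial algebra over this quotient on elements of $\fp_N/\fp_N^2$. So $\fp_N$ is generated there by a regular sequence, and $\cO_{X_N,x_m}$ is regular. Lemma~\ref{lem:finite}(a) now gives (d). \qed

\subsection{The singular locus}

We finish the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} together. Say that $X_n$ is \emph{good} at a point if it is smooth over $Y_n$ there, respectively regular there. Let $U\subset X$ be the set where the equivalent conditions hold, and let $Z$ be its complement.

Each point of $U$ lies in an $n$-cylinder $X[1/h]$ with $X_n[1/h]$ everywhere good. In the regular case this uses that $k$ is excellent. Then $X_N[1/h]$ is good for all $N\ge n$, and $X[1/h]\subset U$. So $U$ is open. If the generic point of the orbit closure of $x$ lies in $U$, Lemma~\ref{lem:translate} with $m=N$ shows that $x\in U$. Hence $Z$ is a union of orbit closures, and its radical ideal is a $\GL$-ideal.

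Let $z\in X_n\setminus Z_n$. As a point of $X$, it lies in $U$, and $z_N=z$ for $N\ge n$. So $X_N$ is good at $z$ for large $N$, and hence so is its retract $X_n$. Thus $Z_n$ contains the bad locus of $X_n$.

Conversely, $Z$ has finitely many generic points $\eta$. Condition (a$'$) fails at each of them, so for $n\gg0$ the scheme $X_n$ is bad at every $\eta_n$. These points are dense in $Z_n$, and the bad locus is closed. So it equals $Z_n$. \qed

\subsection{A quantitative result}

For schemes given by equations, the stable range can be bounded independently of the characteristic.

\begin{theorem}\label{thm:quant}
Let $k$ be a field, and let $X\subset\bA(P)$ be a closed $\GL$-subscheme whose ideal is generated in degrees $\le e$, where $e\ge\deg P$ and degrees are those of polynomial representations. Let $f\colon X\to\Spec(k)$ be the structure map. Then $\Sing(f)_n$ is the non-smooth locus of $X_n$ for all $n\ge\nu(P,e)+e$.
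\end{theorem}

\begin{proof}
Put $m=\nu(P,e)$ and let $n\ge m+e$. Let $\Spec(D)$ be a component of $\Sing(f)$, with generic point $x$. It suffices to show that $X_n$ is not smooth at $x_n$.

The module $M=\Omega_{X/k}\otimes D$ is a quotient of $D\otimes P$ by a submodule generated in degrees $\le e$. By Theorem~\ref{thm:genfree}, it is flat at the generic point $x_m$ of $\Spec(D_m)$. So $M_{(m)}$ has an $m$-homogeneous basis. It follows that the fibers of $\Omega_{X_n/k}$ at $x_n$ and $x_m$ have the same dimension.

The point $x_m$ is a specialization of $x_n$. If $X_n$ were smooth at $x_n$, we would have
\[
\dim\Omega_{X_n/k}\otimes\kappa(x_m)=\dim_{x_n}X_n\le\dim_{x_m}X_n .
\]
Then $X_n$ would be smooth at $x_m$ \cite[Tag 00TT]{Stacks}, and so would its retract $X_{m+e}$. By Lemma~\ref{lem:finite}(b), this contradicts $x_m\in\Sing(f)$.
\end{proof}

\subsection{The flat locus of a module}

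For reduced algebras over a field of characteristic~0, the following was proved in \cite[\S6]{CDS}.

\begin{corollary}\label{cor:flat}
Let $M$ be a finitely $\GL$-generated module over a $\GL$-algebra $A$. Assume that $A$ is reduced, or that $M$ is the cokernel of a map $A\otimes P'\to A\otimes P$ with $P,P'$ finite. Then the non-flat locus $Z$ of $M$ is closed and $\GL$-stable, and $M$ is locally free outside $Z$. The non-flat locus of $M_n$ is contained in $Z_n$, with equality for $n\gg0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:A} to $B=\Sym_A(M)$, and identify $Y$ with the zero section. The fibers are affine spaces, so (b) holds wherever $M$ is flat. Conversely, $M=\Omega_{B/A}\otimes_BA$, so $M$ is free near any point where (f) holds. Thus $Z=\Sing(f)\cap Y$. In the same way, the non-flat locus of $M_n$ is the intersection of $Y_n$ with the non-smooth locus of $f_n$.
\end{proof}

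\section{The limits of the main theorem}

In this section $k$ is a field. We explain why cylinders must replace elementary neighborhoods, and then prove Theorem~\ref{thm:D}.

\subsection{Elementary neighborhoods}

The following example is a twisted affine space, in the spirit of \cite{BDS}.

\begin{example}\label{ex:twisted}
Let $k$ have characteristic $p$. Let $\bV^{(1)}\subset\Sym^p\bV$ be the span of the $e_j^p$, put $W=\Sym^{p+1}\bV$, and let $\iota\colon\bV\otimes\bV^{(1)}\to W$ be multiplication. The map $\iota$ is injective and not surjective. Put
\[
B=\Sym(\bV\oplus\bV^{(1)}\oplus W)\big/\big(v\cdot v'-\iota(v\otimes v'):v\in\bV,\ v'\in\bV^{(1)}\big).
\]
The relations just eliminate some of the variables in $W$. So $B$ is a polynomial ring on weight vectors, and $\Spec(B)$ is a smooth cylinder.

Let $\fm$ be the ideal of the origin. If the origin had a $G(n)$-elementary neighborhood, then $\fm/\fm^3\to\fm/\fm^2$ would split $G(n)$-equivariantly. The value of $B$ on the span of $e_{n+1},e_{n+2},\ldots$ is a $G(n)$-equivariant retract of $B$. Identifying $G(n)$ with $\GL$, we would get a $\GL$-equivariant splitting for $B$ itself. In degree $p+1$ the map is $W\to W/\operatorname{im}(\iota)$. This does not split, since $\End(W)=k$.
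\end{example}

\subsection{Noetherianity}

\begin{lemma}\label{lem:socle}
If statement {\rm(1)} of Theorem~\ref{thm:D} fails, there is a $\GL$-algebra $R$ with $R_0=k$ containing simple subrepresentations $L_1,L_2,\ldots$ of distinct positive degrees, each annihilated by the augmentation ideal $R_+$.
\end{lemma}

In this subsection, the subscript on $L_j$ is an index, not an evaluation.

\begin{proof}
Some algebra $S=k[t_1,\ldots,t_r]\otimes\Sym P$, with $P$ in positive degrees, is not noetherian. Let $S'\subset S\otimes\Sym\bV$ be the subalgebra generated by $P$, $\bV$, and the $t_i\bV$. Then $S'_0=k$. For $a\in S$, we have $ae_1^j\in S'$ for large $j$. So $I\mapsto S'\cap(I\otimes\Sym\bV)$ preserves strict inclusions of $\GL$-ideals. Hence $S'$ has a $\GL$-ideal $J$ that is not finitely $\GL$-generated. Then $J/S'_+J$ is non-zero in infinitely many degrees, and we take $R=S'/S'_+J$.
\end{proof}

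\begin{proof}[Proof of Theorem~\ref{thm:D}]
\emph{(1) implies (5).} Let $b\in B$ have image in $\bigcap_j\fm_x^j$. Restricting to some $G(n)$, we may assume that $b$ is invariant. By Proposition~\ref{prop:orbit}(d), $b\in\fp^jB_x$ for all $j$. By (1), the Rees algebra $\bigoplus_j\fp^j$ is finitely $\GL$-generated, and so is its ideal $\bigoplus_j(bB\cap\fp^j)$. Thus $bB\cap\fp^j\subset b\fp$ for large $j$. Hence $bB_x=b\fp B_x$, and $b$ vanishes in $B_x$.

\emph{(1) implies (2).} Every morphism is finitely $\GL$-presented, so we need only show that (i) implies (d). An envelope is abstractly a $\GL$-algebra, so its local rings are separated by (5). If (i) holds, Proposition~\ref{prop:compare} gives $B_x=B'_x$, which is formally smooth.

Clearly (2) implies (3) and (4). Now suppose that (1) fails, and take $R$ and $L_j$ as in Lemma~\ref{lem:socle}. We show that (3), (4), and (5) fail. Recall that (a) implies (h) for every morphism.

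\emph{Failure of (3).} Let $\pi_1,\pi_2,\ldots\in k[s]$ be distinct monic irreducible polynomials, and consider
\[
A=R[s]\Big/\bigoplus_j\pi_jL_j[s]\longrightarrow B=R[s]\Big/\bigoplus_jL_j[s].
\]
The kernel is $\bigoplus_jL_j\otimes k[s]/(\pi_j)$. At the generic point of the line $X_0=\Spec k[s]$, every $f_n$ is a local isomorphism, so (a) holds. At the point $z=(\pi_j)$ of this line, $H_z(B/A)=L_j\otimes k[s]/(\pi_j)\ne0$, so (a) fails. These points are dense in the line. The locus of (a) is therefore not open.

\emph{Failure of (5).} Put $C=\Sym(\bV\otimes\bV)$ and $W_j=L_j\otimes L_j$. A bilinear form $V\to V^*$ induces a map $L_j\{V\}\to L_j\{V^*\}\cong L_j\{V\}^*$, which is bijective when the form is non-degenerate. Taking matrix coefficients gives a non-zero equivariant map $\phi_j\colon W_j\to C$.

The $W_j$ are independent subrepresentations of $R\otimes R$, annihilated by its augmentation ideal $\fn$. Adjoin an invariant element $\epsilon$ with $\epsilon^2=0$ and $\epsilon\fn=0$, and put
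\[
\widetilde A=C[s]\otimes\big((R\otimes R)\oplus k\epsilon\big),\qquad
J=C[s]\otimes\Big(k\epsilon\oplus\bigoplus_jW_j\Big).
\]
Then $J$ is an ideal on which $\widetilde A$ acts through its quotient $C[s]$. The $C[s]$-submodule $I\subset J$ generated by the elements
\[
s^jw-\phi_j(w)\epsilon\qquad(j\ge1,\ w\in W_j)
\]
is therefore a $\GL$-ideal. Let $A=\widetilde A/I$, and let $y$ be the prime $(s,\epsilon,\fn)$, whose quotient ring is $C$. The non-zero elements of $C$ are units in $A_y$. So $\epsilon\in s^jA_y$ for every $j$.

On the other hand, the $C[s]$-linear map $J\to C[s,s^{-1}]$ given by $\epsilon\mapsto1$ and $w\mapsto s^{-j}\phi_j(w)$ for $w\in W_j$ kills $I$. Hence the annihilator of $\epsilon$ in $A$ is $(\epsilon,\fn)$, which is contained in $y$. Thus $\epsilon\ne0$ in $A_y$, and $A_y$ is not separated.

\emph{Failure of (4).} With this $A$, the map $A\to B=A/(\epsilon)$ is finitely $\GL$-presented. Let $x$ be the point over $y$. Then $A_y/\fm_y^j=B_x/\fm_x^j$ for all $j$, so (i) holds. But $H_x(B/A)=\epsilon A_y/\epsilon\fm_y$ is non-zero by Nakayama's lemma. So (a) fails.
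\end{proof}

\end{document}
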